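# Inclusive rare decays of $B$ mesons through on-shell sterile neutrinos

Claude

*Autonomous unpublished manuscript*

**Abstract.** Searches for a sterile neutrino $N$ in semileptonic $B$ decays do not reconstruct the recoiling hadrons, yet their signal is predicted from a few exclusive channels. We calculate $B\to X_c\ell_1N$, summed over all charmed states $X_c$, followed by $N\to\ell_2\pi$ or $N\to\ell_2\ell_3\nu$. The joint energy and spin distribution of $N$ is obtained in closed form through order $1/m_b^3$, with tree-level coefficients and arbitrary masses of $N$, $\ell_1$ and the charm quark. For long-lived $N$, the effective branching ratio is an elementary function of the masses and contains no $B$-meson form factors. We also show, to all orders in QCD, that a semileptonic width with two massive leptons is an integral transform of the width with one. Numerical values are given for Belle II and $M_N\le2.5$ GeV.

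## I. Introduction

Whether sterile neutrinos exist is an open question. If one exists with a mass $M_N$ of a few GeV, it is produced in $B$ decays through its mixing $U_{\ell N}$ with the active neutrinos. Its own decay could then show whether it is a Dirac or a Majorana particle.

Cvetič and Kim [1] stressed that $B\to D^{(*)}\ell_1N$ avoids the CKM suppression of $B\to\ell_1N$. They calculated these widths for massive $\ell_1$ and $N$ (see also [2]). They also gave effective branching ratios, which include the probability that $N$ decays inside the detector, using a fixed Lorentz factor $\beta_N\gamma_N=2$.

Later work refined the Lorentz factor [3], added further single-meson channels [4], and studied the polarization of $N$ [5] and angular distributions for general interactions [6]. These calculations are exclusive. States with several hadrons are discussed in [4], but their rate is not calculated. The searches, however, accept any recoiling hadrons. The recent LHCb analysis [7] adds up exclusive channels and, like the earlier Belle and CMS analyses, neglects the spin of $N$.

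The sum over hadronic states can be performed with the heavy quark expansion (HQE) [8]. The width of $B\to X_c\tau\nu$ is known at order $\alpha_s$ [9], $1/m_b^3$ [10] and $\alpha_s/m_b^3$ [11]. With $M_\tau\to M_N$ it gives the total width of $B\to X_ceN$. This does not determine the signal, since the decay probability depends on the velocity of $N$ and the decay distributions depend on its spin. Nor can the known $\tau$ spectrum and polarization [12] be used, because exchanging the two leptons reverses the vector–axial interference.

In this work we obtain three results which, to our knowledge, are new:

1. an exact relation between widths with two massive leptons and with one, Eq. (3);
2. the inclusive energy and spin distribution of $N$ through order $1/m_b^3$ for arbitrary masses, Eqs. (8) and (9);
3. the inclusive effective branching ratio at the same order in closed form, Eqs. (17)–(20).

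The hadronic tensor is already known at this order [13]. We use a shorter route, based on a Fierz transformation and on reparametrization invariance in the form used in [14].

In Sec. II we present the production formulas, and in Sec. III the decays of $N$. Sections IV and V contain the branching ratios and the effective branching ratios. Section VI compares them with exclusive estimates and states their limitations. The derivations are in Appendices A–C, and checks against published results are in Appendix D.

## II. Rare decays of $B$ with an on-shell sterile neutrino

The interaction is

$$
\mathcal L=-\frac{4G_F}{\sqrt2}V_{cb}U_{\ell_1N}\,(\bar c\gamma^\mu P_Lb)(\bar\ell_1\gamma_\mu P_LN)+\text{h.c.},\tag{1}
$$

and QED corrections are neglected. As in [1], a bar marks a canonical quantity, from which the mixing factors have been removed. We use units with $m_b=1$ and write

$$
a=x^2=\frac{M_N^2}{m_b^2},\qquad \eta=\frac{M_{\ell_1}^2}{m_b^2},\qquad \rho=\frac{m_c^2}{m_b^2},\qquad \Gamma_0=\frac{G_F^2|V_{cb}|^2m_b^5}{192\pi^3}.\tag{2}
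$$

The Källén function is $\lambda(u,v,w)=(u-v-w)^2-4vw$.

### A. Decays $B\to X\ell_1N$ for any hadronic state

Let $X$ be any set of hadronic states, such as $D$, $D^*$ or all of $X_c$. Cuts on hadronic momenta are allowed if they do not depend on the lepton masses. Let $g(a)=\bar\Gamma(a,0)$ be the width with one massive lepton, set to zero above threshold. Then, to all orders in QCD,

$$
\boxed{\;\bar\Gamma(a,\eta)=-\frac12\int_{(\sqrt a+\sqrt\eta)^2}^{\infty}ds\,(s-a-\eta)\,\lambda^{1/2}(s,a,\eta)\,g'''(s).\;}\tag{3}
$$

The proof is in Appendix A. The spectrum in the lepton-pair mass contains two independent hadronic functions, but Eq. (3) shows that the widths for all masses depend on only one combination of them.

Every calculation of the semitauonic width as a function of $M_\tau$ therefore gives the two-mass width at the same order. In particular, inserting the analytic result of [11] gives $B\to X_c\tau N$ and $B\to X_c\mu N$ through order $\alpha_s/m_b^3$. For a light charged lepton and $a>0$, Eq. (3) reduces to

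$$
\bar\Gamma(a,\eta)=g(a)+\eta\,[g'(a)-a\,g''(a)]+o(\eta).\tag{4}
$$

### B. Inclusive decays $B\to X_c\ell_1N$

Let $v$ be the velocity of the $B$ meson, $b_v$ the quark field with the phase of momentum $m_bv$ removed, and $\pi_\mu=iD_\mu$. We write $\Sigma^{\mu\nu}=\frac12[\gamma^\mu,\gamma^\nu]$ and $\langle O\rangle=\langle B|\bar b_vOb_v|B\rangle/2M_B$. The HQE parameters are

$$
\begin{aligned}
\mu_\pi^2&=-\langle\pi^2\rangle, & \rho_D^3&=\tfrac12\langle[\pi_\mu,[v\cdot\pi,\pi^\mu]]\rangle,\\
\mu_G^2&=\langle\Sigma^{\mu\nu}\pi_\mu\pi_\nu\rangle, & \rho_{LS}^3&=\tfrac12\langle\Sigma^{\mu\nu}\{\pi_\mu,[v\cdot\pi,\pi_\nu]\}\rangle .
\end{aligned}\tag{5}
$$

We abbreviate $r=\rho_D^3+\rho_{LS}^3$. The chromomagnetic parameter defined with spatial derivatives, used in most fits, equals $\mu_G^2+r$.

In the $B$ rest frame, $N$ has energy $E$ and momentum $\mathbf p$. We define

$$
p=|\mathbf p|,\qquad Q_0=1-E,\qquad t=1+a-2E,\qquad \sigma=\rho+\eta,\qquad S=\lambda^{1/2}(t,\rho,\eta).\tag{6}
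$$

The result involves two functions, both set to zero for $t<(\sqrt\rho+\sqrt\eta)^2$:

$$
f(t)=\frac{(t-\sigma)S}{t},\qquad
\psi(t)=\frac23(t-\sigma)\left[2S-(t+\rho-\eta)L_c\right],\qquad
L_c=\ln\frac{t+\rho-\eta+S}{t+\rho-\eta-S}.\tag{7}
$$

We denote by $L_\ell$ the logarithm $L_c$ with $\rho\leftrightarrow\eta$.

Consider $\bar B\to X_c\ell_1^-\bar N$, with the neutrino spin along the unit vector $\mathbf n$ in its rest frame. In Appendix B we derive

$$
\boxed{\;4\pi\,\frac{d\bar\Gamma(\mathbf n)}{dE\,d\Omega}=48\,\Gamma_0\,p\,\big[\Phi+(\mathbf p\cdot\mathbf n)(\mathcal A+E\mathcal B)\big],\qquad \Phi=E\mathcal A+p^2\mathcal B,\;}\tag{8}
$$

where

$$
\begin{aligned}
\mathcal A&=f+\big[(\mu_\pi^2-\mu_G^2-r)Q_0-\mu_\pi^2\big]f'+\tfrac23\mu_\pi^2p^2f''+\rho_D^3Q_0\big(\psi'''-\tfrac49p^2f'''\big),\\
\mathcal B&=\tfrac13\big[r-2(\mu_\pi^2-\mu_G^2)\big]f'+\tfrac23rQ_0f'' .
\end{aligned}\tag{9}
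$$

The corrections are of order $\alpha_s$ and $\Lambda_{\rm QCD}^4$. Primes denote derivatives in $t$, taken as distributions. As usual in the HQE, the result must be integrated with a weight that is smooth near the partonic endpoint.

The energy spectrum and the polarization along $\mathbf p$ follow:

$$
\frac{d\bar\Gamma}{dE}=96\,\Gamma_0\,p\,\Phi,\qquad
P(E)=\frac pE\left(1+\frac{a\,\mathcal B}{\Phi}\right).\tag{10}
$$

At leading power the polarization equals the velocity of $N$, as in allowed beta decay. It changes sign in the CP-conjugate process. The same formulas hold for $B_s$ and unpolarized $\Lambda_b$, with their own parameters (5).

## III. Subsequent decays of the polarized $N$

The decay of $N$ can be lepton number conserving (LNC) or, if $N$ is Majorana, lepton number violating (LNV). The distributions in this section are standard [1,5,15]. We list them because their product with $d\bar\Gamma/dE$ gives the spin-correlated distribution of the whole chain. The angle $\theta$ is that of $\ell_2$ in the $N$ rest frame, measured from the direction of $\mathbf p$.

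### A. Leptonic decays $N\to\ell_2^+\ell_3^-\nu$

For distinct light flavors, the canonical width is $G_F^2M_N^5/192\pi^3$. The mixing factor is $|U_{\ell_2N}|^2$ for LNC and $|U_{\ell_3N}|^2$ for LNV. With $y=2E_{\ell_2}/M_N$,

$$
\frac1\Gamma\frac{d\Gamma}{dy\,d\cos\theta}=
\begin{cases}y^2\,[\,3-2y+(2y-1)P\cos\theta\,]&\text{(LNC)},\\[2pt] 6y^2(1-y)(1+P\cos\theta)&\text{(LNV)}.\end{cases}\tag{11}
$$

### B. Semileptonic decays $N\to\ell_2^\pm\pi^\mp$

Let $x_\ell=M_{\ell_2}^2/M_N^2$, $x_\pi=M_\pi^2/M_N^2$, $\lambda_\pi=\lambda(1,x_\ell,x_\pi)$ and $h=(1-x_\ell)^2-x_\pi(1+x_\ell)$. Then

$$
\frac{d\bar\Gamma}{d\cos\theta}=\frac{G_F^2f_\pi^2|V_{ud}|^2M_N^3}{32\pi}\,\lambda_\pi^{1/2}\left[h\pm(1-x_\ell)\lambda_\pi^{1/2}\,P\cos\theta\right],\tag{12}
$$

with the upper sign for LNC and the lower sign for LNV.

If only the displaced $\ell_2\pi$ pair is used, the two signs cancel for a Majorana neutrino, while a Dirac neutrino gives an asymmetry. This test was proposed in [15]. Equation (10) supplies the polarization it needs for an inclusive sample.

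## IV. Branching ratios

For $\ell_1=e$, integration of Eq. (10) gives

$$
\bar\Gamma_{\rm tree}(a)=\Gamma_0\left[\left(1-\tfrac12\mu_\pi^2\right)I+\mu_G^2I_G+\rho_D^3I_D\right].\tag{13}
$$

The functions $I$, $I_G$ and $I_D$ are listed in Appendix D. They coincide with the known semitauonic coefficients [10], as the symmetry of Eq. (3) requires.

We take the kinetic-scheme fit of [16] and convert it to the pole scheme at one loop, with $\alpha_s=0.22$. After rounding, the inputs are

$$
m_b=4.71\ {\rm GeV},\quad \rho=0.075,\quad \mu_\pi^2=0.36\ {\rm GeV}^2,\quad \mu_G^2=0.29\ {\rm GeV}^2,\quad \rho_D^3=-\rho_{LS}^3=0.114\ {\rm GeV}^3 .\tag{14}
$$

The one-loop correction [9] multiplies the partonic width by $1-2\alpha_sc_1(a)/3\pi$. We normalize to ${\rm Br}(B\to X_c\ell\nu)=10.63\%$ [16], which removes $|V_{cb}|$:

$$
\overline{\rm Br}(B\to X_ceN)={\rm Br}(B\to X_c\ell\nu)\,\frac{\bar\Gamma_{\rm tree}(a)}{\bar\Gamma_{\rm tree}(0)}\left\{1+\frac{2\alpha_s}{3\pi}\big[c_1(0)-c_1(a)\big]\right\}.\tag{15}
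$$

The values are in Table I. All numbers in this paper were evaluated by hand. Equation (4) shows that the muon mass changes the partonic width by $-8\eta\,\Gamma_0\lambda^{3/2}(1,a,\rho)$. This is below 2% for $M_N\le2$ GeV and about 4% at 2.5 GeV.

**Table I.** Canonical branching ratio of $B\to X_ceN$. Here $\delta_G$ and $\delta_D$ are the $\mu_G^2$ and $\rho_D^3$ terms relative to $I$. The $\mu_\pi^2$ term is $-0.8\%$ at all masses.

| $M_N$ [GeV] | $I$ | $\delta_G$ [%] | $\delta_D$ [%] | $c_1$ | $\overline{\rm Br}$ [%] |
|---|---|---|---|---|---|
| 0 | 0.578 | −2.7 | −1.9 | 2.58 | 10.63 (input) |
| 0.5 | 0.513 | −2.9 | −2.1 | 2.54 | 9.42 |
| 1.0 | 0.365 | −3.4 | −2.7 | 2.43 | 6.64 |
| 1.5 | 0.205 | −4.5 | −3.8 | 2.26 | 3.67 |
| 1.777 | 0.132 | −5.4 | −5.0 | 2.15 | 2.32 |
| 2.0 | 0.0849 | −6.4 | −6.5 | 2.04 | 1.46 |
| 2.5 | 0.0211 | −10.5 | −14.4 | 1.74 | 0.32 |

## V. Effective branching ratios for long-lived $N$

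As in [1], we require $N$ to decay within a distance $L$ of its production point. Let $\zeta$ be the rapidity of $N$ in the $B$ frame, so that $E=x\cosh\zeta$, and let $\zeta_B$ be the rapidity of $B$ in the laboratory.

The emission is isotropic in the $B$ frame. The laboratory Lorentz factor $\cosh\zeta'$ of $N$ is therefore uniformly distributed between $\cosh(\zeta-\zeta_B)$ and $\cosh(\zeta+\zeta_B)$. For a decay channel $Y$ and any total width $\Gamma_N$,

$$
{\rm Br}_{\rm eff}=\frac{\Gamma(N\to Y)}{\Gamma_N\Gamma_B}\int dE\,\frac{d\Gamma}{dE}\int_{|\zeta-\zeta_B|}^{\zeta+\zeta_B}\frac{d\zeta'\,\sinh\zeta'}{2\sinh\zeta\,\sinh\zeta_B}\left(1-e^{-L\Gamma_N/\sinh\zeta'}\right).\tag{16}
$$

For $L\Gamma_N\ll1$ the total width cancels. Removing the two mixing factors gives

$$
\overline{\rm Br}_{\rm eff}=L\,\bar\Gamma(N\to Y)\,\frac{J(\zeta_B)}{\Gamma_B},\qquad
J(\zeta_B)=\int\frac{d\bar\Gamma}{\beta_N\gamma_N}=\int d\bar\Gamma\;\frac{\min(\zeta,\zeta_B)}{\sinh\zeta\,\sinh\zeta_B}.\tag{17}
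$$

The relative error is $O(L\Gamma_N)$, because $0\le u-(1-e^{-u})\le u^2/2$ and the mean of $(\beta_N\gamma_N)^{-2}$ is finite.

For $B$ at rest, the weight $x/p$ cancels the factor $p$ in Eq. (10). The remaining integral is elementary for all three masses (Appendix C):

$$
\boxed{\begin{aligned}
\frac{J(0)}{48\,\Gamma_0\,x}={}&xF'+\tfrac12F-\tfrac13\mu_\pi^2\left(x^2F''+2xF'+F\right)-\tfrac13r\,\mathcal DF\\
&-\mu_G^2\left[x\bar xF''+\tfrac16(3-10x)F'-\tfrac56F\right]\\
&+\rho_D^3\left[\mathcal D\psi-\tfrac49x^2\bar xF'''-\tfrac29x(3-5x)F''-\tfrac13(1-4x)F'+\tfrac23F\right].
\end{aligned}}\tag{18}
$$

Here $\bar x=1-x$, all functions are evaluated at $t=\bar x^2$, and

$$
\begin{gathered}
F''=f,\qquad F'=\tfrac12(t-3\sigma)S+\rho^2L_c+\eta^2L_\ell,\qquad F=tF'-\tfrac13S^3,\\
\mathcal DG=x\bar x\,G''+\tfrac12(1-2x)\,G'-\tfrac12G .
\end{gathered}\tag{19}
$$

The derivatives of $\psi$ are given in Eq. (B6).

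For a moving $B$, Eq. (17) can be rewritten exactly as

$$
J(\zeta_B)=\frac{\zeta_B}{\sinh\zeta_B}\left[J(0)-96\,\Gamma_0\,a\int_0^{\zeta_B}d\zeta\,\sinh\zeta\left(1-\frac\zeta{\zeta_B}\right)\Phi\right].\tag{20}
$$

Apart from the prefactor, only neutrinos slower than the $B$ meson are affected by the boost. Up to $O(\zeta_B^6)$, the last integral equals $\frac16\zeta_B^2\,\Phi\sinh\zeta/\zeta$ evaluated at $\zeta^2=\frac3{10}\zeta_B^2$. For Belle II we use this form with $\sinh\zeta_B=0.28$, neglecting the slow motion of $B$ in the $\Upsilon(4S)$ frame.

Table II gives the results for $B\to X_ceN$, $N\to e\pi$. We compute $\langle1/\beta_N\gamma_N\rangle=J/\bar\Gamma_{\rm tree}$ and multiply it by Eq. (15) and by $L\bar\Gamma(N\to e\pi)$, with $f_\pi=0.1302$ GeV and $|V_{ud}|^2=0.948$.

**Table II.** The partonic value $J_0$ of $J(0)$, its relative power corrections, and the mean inverse Lorentz factor. The last column is for Belle II with $L=1$ m and one charge combination, either LNC or LNV.

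| $M_N$ [GeV] | $J_0/\Gamma_0$ | $\delta_\pi$ [%] | $\delta_G$ [%] | $\delta_D$ [%] | $\langle1/\beta_N\gamma_N\rangle$, at rest | $\langle1/\beta_N\gamma_N\rangle$, Belle II | $\overline{\rm Br}_{\rm eff}$ |
|---|---|---|---|---|---|---|---|
| 0.5 | 0.247 | −1.2 | −2.5 | −1.3 | 0.49 | 0.48 | 1.1 |
| 1.0 | 0.362 | −1.4 | −3.0 | −1.7 | 1.00 | 0.97 | 14 |
| 1.5 | 0.328 | −1.9 | −3.9 | −2.5 | 1.62 | 1.53 | 41 |
| 1.777 | 0.267 | −2.4 | −4.6 | −3.2 | 2.05 | 1.89 | 54 |
| 2.0 | 0.207 | −3.0 | −5.5 | −4.2 | 2.47 | 2.21 | 56 |
| 2.5 | 0.080 | −5.7 | −8.9 | −9.1 | 3.9 | 3.0 | 33 |

Equation (18) also covers $\ell_1=\tau$. Normalized to the tree-level light-lepton width, it gives $J(0)/\Gamma_B\approx1.2\%$ at $M_N=0.5$ GeV and $1.0\%$ at $M_N=1$ GeV.

## VI. Discussion and prospects of detection

### A. Comparison with the exclusive channels

At two masses the share of states other than $D$ and $D^*$ follows from Standard Model quantities. For light $N$, the isospin-averaged exclusive branching ratios are about 2.3% and 5.3% [17], and the inclusive rate exceeds their sum by 40%. At $M_N=M_\tau$, the predictions $R(D)=0.296$ and $R(D^*)=0.254$ [18] give a sum of 2.03%, which Table I exceeds by 14%. Equations (8) and (18) include these additional states in the spectrum, the polarization and the decay probability.

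Reference [1] estimated $\overline{\rm Br}_{\rm eff}\sim10$ per channel for $1.5<M_N<2.5$ GeV. The inclusive values are 33–56. Much of the difference comes from the Lorentz factor, which [3] already treated for the exclusive channels. A free-quark calculation would also be inadequate, since the power corrections lower $J(0)$ by 5% to 24% across Table II.

As an example, take a Majorana neutrino with $M_N=2$ GeV that mixes only with $\nu_\mu$. Then $\overline{\rm Br}_{\rm eff}\approx55$ for the same-sign channel $B\to X_c\mu^\pm\mu^\pm\pi^\mp$. A sample of $10^{11}$ $B$ mesons contains three such decays within 1 m if $|U_{\mu N}|^2\approx7\times10^{-7}$. The estimate of $\Gamma_N$ in [1] then gives $L\Gamma_N\approx0.04$, so Eq. (17) applies. This count includes neither efficiencies nor backgrounds, and it is not a projected limit.

### B. Accuracy and range of validity

Equation (3) is exact in QCD. The inclusive predictions rest on quark–hadron duality, as every application of the HQE does.

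The expansion deteriorates as the energy release shrinks. The mass-dependent part of $\delta_D$ in Table I suggests a truncation error of about 1% at $M_N=1$ GeV, 5% at 2 GeV and 12% at 2.5 GeV. These are estimates, not bounds. For $M_N+M_{\ell_1}$ above roughly 2.5 GeV the exclusive description should be preferred, and the $\tau$ value at $M_N=1$ GeV is only indicative.

The $O(\alpha_s)$ correction is included in the normalization. We have not calculated it for the shape of the spectrum or for the polarization. It could be obtained by integrating the structure functions of [19], and its natural size is $\alpha_s/\pi\approx7\%$.

## VII. Summary

We extended the calculation of rare $B$ decays through an on-shell sterile neutrino from the $D$ and $D^*$ channels to the sum over all charmed states. The energy and spin distribution of $N$ was derived through order $1/m_b^3$ for arbitrary final-state masses. For long-lived $N$ it gives an elementary formula for the effective branching ratio, whose hadronic input at the production vertex is measured in ordinary semileptonic decays. An exact transform carries any result for the semitauonic width, known as a function of the lepton mass, over to decays with two massive leptons.

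## Appendix A: Relation between the widths with one and two massive leptons

Let $q$ be the momentum of the lepton pair, and set $s=q^2$, $\lambda=\lambda(s,a,\eta)$ and $K=(s-a-\eta)\lambda^{1/2}$. The spin-summed lepton tensor is bilinear in the two lepton momenta and has no explicit mass terms. Its phase-space integral follows from

$$
8\pi\int d\Phi_2\;p_1^\alpha p_N^\beta=\frac{\lambda^{3/2}}{12s^2}\,g^{\alpha\beta}+\frac{3sK-2\lambda^{3/2}}{6s^3}\,q^\alpha q^\beta ,\tag{A1}
$$

which is verified by contracting with $g_{\alpha\beta}$ and $q_\alpha q_\beta$. Separating the parts transverse and longitudinal to $q$ gives the standard decomposition

$$
\bar\Gamma(a,\eta)=\int_{s_0}^\infty\frac{ds}{2s^3}\left[(3sK-\lambda^{3/2})H_T(s)+3(sK-\lambda^{3/2})H_L(s)\right],\tag{A2}
$$

where $s_0=(\sqrt a+\sqrt\eta)^2$. The functions $H_T$ and $H_L$ contain the hadronic tensor, its phase space and the cuts. They have bounded support and do not depend on $a$ or $\eta$.

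Since $\partial_s\lambda=2(s-a-\eta)$ and $\lambda$ vanishes at $s_0$, we have $\lambda^{3/2}(s)=3\int_{s_0}^sK(s')\,ds'$. Inserting this in Eq. (A2) and exchanging the integrations gives

$$
\bar\Gamma(a,\eta)=\int_{s_0}^\infty ds\,K\,w(s),\qquad
w(s)=\frac32\left[\frac{H_T+H_L}{s^2}-\int_s^\infty ds'\,\frac{H_T+3H_L}{s'^3}\right].\tag{A3}
$$

The function $w$ is independent of the lepton masses. At $\eta=0$, Eq. (A3) reads $g(a)=\int_a^\infty(s-a)^2w\,ds$. Hence $g'''=-2w$, which proves Eq. (3). All steps are linear in $H_{T,L}$, so they also hold order by order in the HQE.

Finally, $\partial_\eta K=-2s$ at $\eta=0$, and $\int_a^\infty s\,g'''ds=g'-ag''$. This gives Eq. (4).

## Appendix B: Differential width of $B\to X_c\ell_1N$

We write $\hat k=\gamma\cdot k$ and omit the dots in scalar products.

### 1. Operator form

A Fierz transformation turns the operator in Eq. (1) into $2(\bar cP_R\ell_1^c)(\overline{N^c}P_Lb)$, up to a sign. The charm quark and $\ell_1$ thus form a Lorentz scalar. For spin four-vector $s_N$, the chirality projectors reduce the neutrino spinors to $\hat k$, with $k=\frac12(p_N+xs_N)$.

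Let $Q=v-p_N$, so that $Q^2=t$. Cutting the charm–lepton loop in a background gluon field gives

$$
d\bar\Gamma=96\,\Gamma_0\,p\,dE\,\frac{d\Omega}{4\pi}\,\big\langle\hat k(1-\gamma_5)\mathcal R\big\rangle,\qquad
\mathcal R=\frac2\pi\int d^4l\;\delta_+(l^2-\eta)\,{\rm tr}\big[P_R\,\hat l\,\hat{\mathcal P}\,\delta_+(\hat{\mathcal P}^2-\rho)\big],\tag{B1}
$$

where $\mathcal P=c+\pi$ and $c=Q-l$. The HQE is the expansion of $\mathcal R$ in $\pi_\mu$.

### 2. Expansion of $\mathcal R$

If the components of $\pi_\mu$ commute, the integral is two-body phase space and $\mathcal R=f((Q+\pi)^2)$. Let $\Delta=\mathcal R-f((Q+\pi)^2)$ in the general case.

The terms of order zero and one in $\Delta$ vanish. The second-order term would be $[\pi_\mu,\pi_\nu]$ times an antisymmetric tensor built from $Q$, and no such tensor exists. The third-order term is a combination of

$$
(Q\pi)^3,\qquad (Q\pi)\pi^2,\qquad \pi^2(Q\pi),\qquad \pi_\mu(Q\pi)\pi^\mu,\qquad \epsilon^{\alpha\mu\nu\kappa}Q_\alpha\pi_\mu\pi_\nu\pi_\kappa .
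$$

Now $\Delta$ depends only on $Q+\pi$. Its lowest nonzero term must therefore be invariant under a constant shift of $\pi$. This eliminates the first and last structures, and fixes the second and third coefficients to be $-\frac12$ times the fourth. Thus

$$
\mathcal R=f(t+Z)+\tfrac12C(t)\,[\pi_\mu,[Q\pi,\pi^\mu]]+O(\pi^4),\qquad Z=2Q\pi+\pi^2 .\tag{B2}
$$

The Taylor series of $f(t+Z)$ does not contain $\pi_\mu(Q\pi)\pi^\mu$. So $C$ is the coefficient of this structure in $\mathcal R$.

Using $\hat{\mathcal P}^2=c^2+2c\pi+\hat\pi\hat\pi$, the cubic part of $\frac14{\rm tr}[\hat l\hat{\mathcal P}\delta(\hat{\mathcal P}^2-\rho)]$ is

$$
\begin{aligned}
&\tfrac43\delta'''\,(lc)(c\pi)^3+\delta''\Big((lc)\{c\pi,\pi^2\}+[(c\pi)^2,Q\pi]\Big)\\
&\quad+2\delta''\,(l\pi)(c\pi)^2+\delta'\Big(\{l\pi,\pi^2\}-\pi_\mu(l\pi)\pi^\mu\Big),
\end{aligned}\tag{B3}
$$

where $\delta^{(n)}=(-\partial_\rho)^n\delta(c^2-\rho)$.

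On shell, the integration in Eq. (B1) amounts to $2S/t$ times an angular average. Put $e=t+\eta-\rho$. Then $lc=(t-\sigma)/2$, the average of $l^\mu$ is $eQ^\mu/2t$, and the average of $c^\mu c^\kappa c^\nu$ contains $g^{\mu\nu}Q^\kappa$ with coefficient $-(2t-e)S^2/24t^2$. The second term of Eq. (B3) does not produce the required structure. The other three give

$$
C=\frac{\partial_\rho^3\big[(t-\sigma)(2t-e)S^3\big]}{18t^3}+\frac{\partial_\rho^2\big[(2t-e)S^3\big]}{6t^3}+\frac{\partial_\rho(eS)}{t^2}.\tag{B4}
$$

With $\partial_\rho e=-1$, $\partial_\rho S=-e/S$ and $(t-\sigma)(2t-e)=S^2+2\rho e$, this becomes

$$
\begin{aligned}
C&=\frac1{9t^3}\,\partial_\rho\left[2S^3+3e(3\rho+2e)S+\frac{3\rho e^3}S\right]\\
&=-\frac1{3t^3}\left[3(t+\eta)S+\frac{e^2(e+6\rho)}S-\frac{\rho e^4}{S^3}\right].
\end{aligned}\tag{B5}
$$

On the other hand, $S'=(t-\sigma)/S$ and $L_c'=e/(tS)$ give

$$
\psi'=\tfrac23f+\tfrac43\big[S-(t-\eta)L_c\big],\qquad
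\psi''=-\frac43L_c+\frac{2(t+\sigma)S}{3t^2}-\frac{4\eta(t-\sigma)}{3tS}.\tag{B6}
$$

One more derivative reproduces Eq. (B5), so $C=\psi'''$. For $\eta>0$ the threshold singularities are half-integer powers. Differentiation in $\rho$ and in $t$ then defines the same finite-part distribution, with no additional delta functions. The case $\eta=0$ follows as a limit and gives $\psi'''=-4f'/3t$.

### 3. Matrix elements

The $\gamma_5$ term in Eq. (B1) vanishes by parity, since only the three vectors $k$, $Q$ and $v$ are available. The equation of motion $(\hat v+\hat\pi)b_v=b_v$ can be used on both sides of a forward matrix element. For any product $O$ of covariant derivatives it gives

$$
\langle\gamma^\alpha O\rangle=v^\alpha\langle O\rangle+\tfrac12\langle\{\pi^\alpha,O\}\rangle+\tfrac12\langle\Sigma^{\alpha\beta}[O,\pi_\beta]\rangle .\tag{B7}
$$

Its square is $(2v\pi+\pi^2+\Sigma^{\mu\nu}\pi_\mu\pi_\nu)b_v=0$. Hence $\langle v\pi\rangle=\frac12(\mu_\pi^2-\mu_G^2)\equiv\kappa$, and a factor $v\pi$ next to either field costs one extra power. With $\Pi^{\mu\nu}=g^{\mu\nu}-v^\mu v^\nu$, the definitions (5) therefore imply, to the order needed,

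$$
\begin{gathered}
\tfrac12\langle\{\pi^\mu,\pi^\nu\}\rangle=-\tfrac13\mu_\pi^2\Pi^{\mu\nu},\qquad
\langle\pi^\mu\pi^\tau\pi^\nu\rangle=\tfrac13\rho_D^3\,v^\tau\Pi^{\mu\nu},\\
\langle\Sigma^{\alpha\beta}\pi^\mu\pi^\tau\pi^\nu\rangle=\tfrac16\rho_{LS}^3\,v^\tau\left(\Pi^{\alpha\mu}\Pi^{\beta\nu}-\Pi^{\alpha\nu}\Pi^{\beta\mu}\right).
\end{gathered}\tag{B8}
$$

Next take $O_\beta=[v\pi,\pi_\beta]$, write $v_\alpha\Sigma^{\alpha\beta}=\frac12[\hat v,\gamma^\beta]$, and replace $\hat v$ by $1-\hat\pi$ on the adjacent field. This gives

$$
\langle v_\alpha\Sigma^{\alpha\beta}O_\beta\rangle=\tfrac12\big\langle[O_\beta,\pi^\beta]-\Sigma^{\alpha\beta}\{\pi_\alpha,O_\beta\}\big\rangle=-r .\tag{B9}
$$

Conservation of $b$ number gives $\langle\gamma^\alpha\rangle=v^\alpha$. Equation (B7) with $O=1$ and $O=v\pi$ then yields $\langle\hat\pi\rangle=\langle1\rangle-1=-\kappa$ and $\langle\hat v\,(v\pi)\rangle=\kappa-r/2$. These two contractions determine

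$$
\langle\gamma^\alpha\pi^\mu\rangle=\left(\kappa-\tfrac12r\right)v^\alpha v^\mu+\tfrac16(r-4\kappa)\,\Pi^{\alpha\mu}.\tag{B10}
$$

Since $k\Pi Q=\mathbf k\cdot\mathbf p$ and $Q\Pi Q=-p^2$, Eqs. (B7), (B8) and (B10) give

$$
\begin{aligned}
\langle\hat kZ\rangle&=k_0\big[(2\kappa-r)Q_0-\mu_\pi^2\big]+\tfrac13(r-4\kappa)\,\mathbf k\cdot\mathbf p,\\
\langle\hat kZ^2\rangle&=\tfrac43\mu_\pi^2\,k_0\,p^2+\tfrac43r\,Q_0\,\mathbf k\cdot\mathbf p,\\
\langle\hat kZ^3\rangle&=-\tfrac83\rho_D^3\,k_0Q_0\,p^2 .
\end{aligned}\tag{B11}
$$

The commutator term in Eq. (B2) contributes $C\rho_D^3k_0Q_0$. Expanding $f(t+Z)$ to third order, we obtain $\langle\hat k\mathcal R\rangle=k_0\mathcal A+(\mathbf k\cdot\mathbf p)\mathcal B$, with the functions (9). Finally,

$$
2k_0=E+\mathbf p\cdot\mathbf n,\qquad 2\,\mathbf k\cdot\mathbf p=p^2+E\,\mathbf p\cdot\mathbf n,
$$

which gives Eq. (8).

## Appendix C: The lifetime-weighted width

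From Eq. (10), $J(0)=48\Gamma_0x\int_{-\infty}^{\bar x^2}\Phi\,dt$, where

$$
\begin{aligned}
\Phi={}&Ef+(\mu_\pi^2-\mu_G^2)\left(EQ_0-\tfrac23p^2\right)f'+\mu_\pi^2E\left(\tfrac23p^2f''-f'\right)\\
&+r\left[\left(\tfrac13p^2-EQ_0\right)f'+\tfrac23p^2Q_0f''\right]+\rho_D^3EQ_0\left(\psi'''-\tfrac49p^2f'''\right).
\end{aligned}\tag{C1}
$$

With $z=\bar x^2-t$, all the coefficients are polynomials:

$$
\begin{gathered}
E=x+\tfrac12z,\qquad Q_0=\bar x-\tfrac12z,\qquad p^2=xz+\tfrac14z^2,\\
EQ_0=x\bar x+\tfrac12(1-2x)z-\tfrac14z^2,\\
EQ_0\,p^2=x^2\bar x\,z+\tfrac14x(3-5x)z^2+\tfrac18(1-4x)z^3-\tfrac1{16}z^4 .
\end{gathered}\tag{C2}
$$

For any $G$ that vanishes below threshold, integration by parts gives

$$
\int_{-\infty}^{\bar x^2}z^n\,G^{(m)}(t)\,dt=n!\;G^{(m-n-1)}(\bar x^2),\qquad m>n .\tag{C3}
$$

The functions $F$ and $F'$ of Eq. (19) vanish at threshold, and differentiation confirms $F''=f$. Applying Eq. (C3) to each term of Eq. (C1), with $G=F$ or $G=\psi$, gives Eq. (18).

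The $\mu_\pi^2$ term has an independent check. It must describe a free $b$ quark moving with mean squared velocity $\mu_\pi^2$. Set $\Phi=Ef$ and $\zeta_B^2=\mu_\pi^2$ in Eq. (20), and include the time dilation factor $1-\mu_\pi^2/2$. The correction is $-\frac23\mu_\pi^2J_0-16\mu_\pi^2\Gamma_0x^3f(\bar x^2)$, in agreement with Eq. (18).

## Appendix D: The total width and comparison with published results

In $\int p\,\Phi\,dE$, the term proportional to $r$ is the total derivative $-\frac13r\,\partial_E(p^3Q_0f')$ and drops out. Integration by parts reduces the $\mu_\pi^2$ term to $-\mu_\pi^2/2$ times the partonic width. Both properties hold for all masses, as reparametrization invariance requires [14].

For $\eta=0$ the remaining integrals are elementary. With $S$, $L_c$ and $L_\ell$ now evaluated at $t=1$ and with $\eta$ replaced by $a$, they are

$$
\begin{aligned}
I={}&S\big[1-7(a+\rho)-7(a^2+\rho^2)+a^3+\rho^3+a\rho(12-7a-7\rho)\big]\\
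&+12a^2(1-\rho^2)L_\ell+12\rho^2(1-a^2)L_c,\\[2pt]
I_G={}&\tfrac12I-2S\big[(1-a)^3+(1-\rho)^3-1-a\rho(4-7a-7\rho)\big]-24a^2\rho^2(L_c+L_\ell),\\[2pt]
I_D={}&\tfrac23S\big[17+7a-29a^2+5a^3+\rho(1+18a-35a^2)-\rho^2(11+35a)+5\rho^3\big]\\
&-8\big[(1-a)^2(1+a)+5a^2\rho^2\big]L_c+8a^2(1-a-5\rho^2)L_\ell .
\end{aligned}\tag{D1}
$$

These agree with the Appendix of [10], whose Darwin coefficient in the spatial-derivative basis is $I_D-I_G$.

The opposite assignment, $a=0$ and $\eta\ne0$, tests the full function $\psi$. Equations (C1) and (C3) then give the Darwin coefficient

$$
24\,\psi(1)-36\int^1\psi\,dt-32F(1)+80\int^1F\,dt .\tag{D2}
$$

For $\rho=0.075$ and $\eta=0.14234$ this equals $-7.378+2.032-1.163+0.439=-6.070$. Equation (D1) at $a=0.14234$ also gives $I_D=-6.070$, as the symmetry of Eq. (3) demands.

The coefficient $c_1$ is the average of the ratios $\mathcal F_1/\mathcal F_0$ and $\mathcal F_1^s/\mathcal F_0^s$, defined in Eqs. (12)–(18) of [9], over the transverse and longitudinal terms of Eq. (A2). For $\rho=0.075$ the ratios are as follows, the last column being the zero-recoil limit.

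| $s$ | 0.1 | 0.2 | 0.3 | 0.4 | 0.48 | 0.527 |
|---|---|---|---|---|---|---|
| $\mathcal F_1/\mathcal F_0$ | 2.77 | 2.67 | 2.50 | 2.21 | 1.77 | 1.18 |
| $\mathcal F_1^s/\mathcal F_0^s$ | 2.66 | 2.29 | 1.78 | 1.03 | 0.11 | −0.82 |

Interpolation and the midpoint rule with step 0.05 give the values in Table I. At $M_N=0$ and $M_N=M_\tau$ they correspond to corrections of $-0.55\,\alpha_s$ and $-0.46\,\alpha_s$, compared with $-0.545(25)\,\alpha_s$ and $-0.450(16)\,\alpha_s$ in [9]. At $M_N=M_\tau$, Eq. (15) gives a ratio of 0.218 to the light-lepton rate, compared with $0.218\pm0.004$ in [10].
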